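\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[]{Greedy Sequences \\ with almost optimal discrepancy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Discrepancy, greedy algorithm, Leja sequence, Riesz energy.}
\subjclass[2020]{11K38, 31C20, 42A05.}

\begin{abstract}
Start with $m$ arbitrary points in $[0,1]$ and keep adding a point that maximizes $\sum_k \log|2\sin(\pi(x-x_k))|$. Steinerberger proved $D_N^* \lesssim (\log N)N^{-1/2}$ for the resulting sequence and conjectured $D_N^* \lesssim (\log N)N^{-1}$. We prove
$$ D_N^* \lesssim \frac{(\log N)^2+m}{N}$$
for every $N\geq 2$, with an absolute constant. The estimate persists if each maximum is only attained up to a bounded error, and in that generality it is sharp. We obtain the conjectured rate in $L^p$ for $p<\infty$, and for the star discrepancy itself if the logarithm is replaced by a power $0<\alpha<1$. For the logarithm the conjecture remains open, but we show that it becomes false as soon as errors of size $(\log N)^{-\beta}$, $\beta<1$, are permitted.
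\end{abstract}

\maketitle

\section{Introduction}

\subsection{Introduction.}
The star discrepancy of a sequence $(x_n)_{n=1}^\infty$ in $[0,1]$ is
$$ D_N^* = \sup_{0\leq x\leq 1}\left| \frac{\#\{n\leq N: x_n\leq x\}}{N}-x\right|.$$
By Schmidt's theorem \cite{sch}, no sequence can do better than $D_N^*\lesssim (\log N)N^{-1}$. The classical examples with this rate are arithmetic. Steinerberger \cite{stein} proposed to look for others by minimizing an energy one point at a time. We identify $[0,1]$ with $\T=\mathbb{R}/\Z$ and write
$$ G(x)=\log|2\sin(\pi x)|, \qquad u_n(x)=\sum_{k=1}^n G(x-x_k).$$
Given $x_1,\dots,x_m$, the rule is to take for $x_{n+1}$, $n\geq m$, any point where $u_n$ is maximal. Since $e^{u_n}$ is the modulus of a polynomial of degree $n$ on the unit circle, these are Leja sequences with an arbitrary initial set. By Bernstein's inequality,
\begin{equation}\label{bern}
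\mbox{a maximum point of $u_n$ has distance at least $1/(2\pi n)$ from $x_1,\dots,x_n$,}
\end{equation}
so the additional gap condition imposed in \cite{stein} holds automatically. The main theorem of \cite{stein} is $D_N^*\lesssim (\log N)N^{-1/2}$, a rate that also appears in work of G\"otz \cite{gotz}. Conjecture 1 of \cite{stein} is $D_N^*\lesssim (\log N)N^{-1}$; its strong form asks for a constant that is asymptotically independent of the initial set.

For $m=1$ one obtains variants of the van der Corput sequence and the conjecture holds, see Bia{\l}as-Cie\.z \& Calvi \cite{bc} and Pausinger \cite{paus}. For general initial sets, we know of no improvement of the bound on $D_N^*$. The closest result is an averaged one. Let
$$ F_N(x)=\sum_{k=1}^N\left(\frac12-\{x-x_k\}\right),$$
so that $F_N(y)-F_N(x)$ is the number of points in the arc $(x,y]$ minus $N(y-x)$. Steinerberger \cite{stein2} proved $N^{-1}\sum_{n\leq N}\|F_n\|_{L^1}\lesssim(\log N)^2$. For a different kernel, the Bernoulli polynomial $B_2$, Denkta\c{s} \cite{denk} recently obtained the optimal discrepancy. He also has energy bounds for other convex kernels with bounded slopes. None of the kernels considered below has bounded slopes.

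\subsection{Results.}
We allow the maximum to be missed and call
$$ \kappa_n=\max_x u_n(x)-u_n(x_{n+1})\geq 0$$
the \emph{error} of the $n$-th step. The rule of \cite{stein} is $\kappa_n=0$ for $n\geq m$. The $m\geq 1$ initial points are arbitrary and need not be distinct.

\begin{theorem}
If $\kappa_n\leq K$ for all $n\geq m$, then, for all $N\geq 2$,
$$ D_N^*\lesssim \frac{(1+K)(\log N)^2+m}{N}.$$
The implicit constant is absolute.
\end{theorem}

For $K=0$ this is the strong form of the conjecture up to one factor of $\log N$. The dependence on $m$ is optimal since the initial points may coincide. The extra logarithm disappears if we average over the endpoints of the arc.

\begin{theorem}
Under the same assumption, for all $N\geq 2$ and $1\leq p<\infty$,
$$ \|F_N\|_{L^p}+\max_x u_N(x)\lesssim_p (1+K)\log N+m.$$
\end{theorem}

This improves the estimate of \cite{stein2} by a logarithm, and it holds for each individual $N$.

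\subsection{Other kernels.}
The question of which other kernels give regular sequences is also raised in \cite{stein}. The logarithm is the limit of $(t^\alpha-1)/\alpha$ as $\alpha\to0$. For all small positive $\alpha$, the strong form of the conjecture is true.

\begin{theorem}
Let $0<\alpha<1$. If $x_{n+1}$ maximizes $\sum_{k\leq n}|\sin(\pi(x-x_k))|^\alpha$ for all $n\geq m$, then, for all $N\geq2$,
$$ D_N^*\lesssim_\alpha \frac{\log N+m}{N}.$$
\end{theorem}

Both terms are optimal, the first by Schmidt's theorem.

\subsection{Sharpness.}
We return to the logarithm. The second factor $\log N$ in Theorem 1 cannot be removed, and the exponent 2 cannot be lowered even if $\kappa_n\to0$.

\begin{theorem}
\emph{(a)} There is a sequence with $\kappa_n\leq\log(4/3)$ for all $n\geq1$ and
$$ D_N^*\gtrsim\frac{(\log N)^2}{N}\qquad\mbox{for infinitely many }N.$$
\emph{(b)} For every $0<\beta<1$ there is a sequence with $\kappa_n\lesssim(\log (n+1))^{-\beta}$ for all $n \geq 1$ and
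$$ D_N^*\gtrsim\frac{(\log N)^{2-\beta}}{N\log\log N}\qquad\mbox{for infinitely many }N.$$
\end{theorem}

\subsection{Outlook.}
We neither prove nor disprove Conjecture 1 of \cite{stein} for the exact rule. Theorem 4 shows that a proof would have to distinguish the maximum of $u_N$ from values within $(\log N)^{-\beta}$ of it.

The idea behind Lemma 2 is to run the sequence backwards while moving a two-point measure with fixed barycenter. It is due to Andrievskii \& Nazarov \cite{an}, who used it to bound Lebesgue constants of Leja points on the real line, and was refined by Pouchol \cite{pou}. Denkta\c{s} \cite{denk} uses a chord estimate of the same type for Lipschitz kernels. Lemmas 1 and 2 give a version on the circle for singular kernels in which the initial set only acts locally. It is classical that polynomial bounds in interpolation lead to discrepancy $(\log N)^2/N$, see Erd\H{o}s \cite{erd}, Blatt \cite{blatt} and Totik \cite{totik}; the last paper also has sharpness results for general polynomials. We do not use these theorems. The standard facts on trigonometric polynomials, conjugate functions and discrepancy that we need are in \cite{zyg} and \cite{kn}.

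\section{Proofs}

We write $\|x\|$ for the distance to the nearest integer, $\widetilde f$ for the conjugate function, and
$$ \Delta_N=\sup_{I}\big|\#\{k\leq N:x_k\in I\}-N|I|\big|,$$
where $I$ runs over all arcs. Then $ND_N^*\leq\Delta_N\leq 2ND_N^*$ and $\Delta_N\leq 2\|F_N\|_{L^\infty}$.

\subsection{A Chord Inequality.}
We treat all kernels at once. Let $G_0=G$ and $\phi(x)=\log x$ if $\alpha=0$. For $0<\alpha<1$ let
$$\phi(x)=\frac{x^\alpha}{\alpha},\qquad G_\alpha(x)=\phi\left(\frac{|\sin(\pi x)|}{\pi}\right).$$
In both cases $G_\alpha$ is even and periodic. On $(0,1)$ it is concave and satisfies $G_\alpha'(x)\leq x^{\alpha-1}=\phi'(x)$. In \S2.1, \S2.2 and \S2.4, $u_n$ is formed with $G_\alpha$. Fix a point $c$. For $a,b>0$ with $a+b\leq1$ we set
$$ T_u(a,b)=\frac{b\,u(c-a)+a\,u(c+b)}{a+b}-u(c),\qquad \Omega(a,b)=\phi(a)+\phi(b)-\phi(a+b).$$
A point at $c+t$ contributes to $T_{u_n}(a,b)$ the amount
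$$ f_{a,b}(t)=\frac{b\,G_\alpha(a+t)+a\,G_\alpha(b-t)}{a+b}-G_\alpha(t).$$
We have $f_{a,b}(-t)=f_{b,a}(t)$, so it is enough to understand $t>0$.

\begin{lemma}
If $t\notin(-a,b)+\Z$, then $f_{a,b}(t)\leq0$. If $0<t<b$ and $s=a(b-t)/(a+b)$, then $s\leq\min(a,b)$ and
\begin{equation}\label{step}
f_{a,b}(t)\leq\phi(t+2s)-\phi(t)\leq\frac{2}{1-\alpha}\big(\Omega(a,b)-\Omega(a,t)\big).
\end{equation}
If $\alpha=0$, then moreover $f_{a,b}(t)\leq0$ for $0.9b\leq t<b$, while
\begin{equation}\label{mass}
\frac{a}{a+t}\leq10\big(\Omega(a,b)-\Omega(a,t)\big)\qquad\mbox{for }0<t<0.9b.
\end{equation}
\end{lemma}

\begin{proof}
The first claim is the concavity of $G_\alpha(\cdot-t)$ on $[-a,b]$. Let $0<t<b$. The numbers $a+t$ and $b-t$ lie in $(0,1)$ and their weighted mean is $t+2s$. Thus
$$ f_{a,b}(t)\leq G_\alpha(t+2s)-G_\alpha(t)\leq\phi(t+2s)-\phi(t)\leq2\big(\phi(t+s)-\phi(t)\big).$$
Both $\phi(t+s)-\phi(t)$ and $\Omega(a,b)-\Omega(a,t)$ vanish at $b=t$, so we compare their derivatives in $b$. Since $t+s=b(a+t)/(a+b)$,
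$$ \partial_b\,\phi(t+s)=b^{\alpha-1}\left(\frac{a+t}{a+b}\right)^{\alpha}\frac{a}{a+b}\leq b^{\alpha-1}\frac{a}{a+b},$$
whereas Bernoulli's inequality gives
$$ \partial_b\,\Omega(a,b)=b^{\alpha-1}\left(1-\Big(\frac{b}{a+b}\Big)^{1-\alpha}\right)\geq(1-\alpha)\,b^{\alpha-1}\frac{a}{a+b}.$$
This proves \eqref{step}. Now let $\alpha=0$ and $0.9b\leq t<b$. From $G(a+t)\leq G(t)+aG'(t)$ we get
$$ f_{a,b}(t)\leq\frac{a}{a+b}\big(bG'(t)+G(b-t)-G(t)\big).$$
If $t\geq1/2$, then $G'(t)\leq0$ and $G(b-t)\leq G(1-t)=G(t)$. If $t<1/2$, then $\sin(\pi t)\geq2t$ and the bracket is at most $10/9+\log(\pi/18)<0$. Finally, \eqref{mass} follows from
$$ \Omega(a,b)-\Omega(a,t)=\log\frac{b(a+t)}{t(a+b)}\geq1-\frac{t(a+b)}{b(a+t)}=\frac{a}{a+t}\cdot\frac{b-t}{b}.\qedhere$$
\end{proof}

Theorems 1--3 are easy for $N\leq m$ (each point contributes $O_p(1)$), so we assume $N>m$. Let $g$ be the length of the longest open arc containing none of $x_{m+1},\dots,x_N$. This arc contains at most $m$ points, hence
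\begin{equation}\label{gap}
Ng\leq\Delta_N+m.
\end{equation}

\begin{lemma}
Assume the hypothesis of Theorem 1 and put $C_0=2+10K$, or that of Theorem 3 and put $C_0=2/(1-\alpha)$. Let $c\notin\{x_1,\dots,x_N\}$ and $a,b>0$, $a+b\leq1$. Then there are $a',b'$ with
$$ a'+b'\leq2g,\qquad\min(a',b')\geq\min\big(a,b,\|c-x_1\|,\dots,\|c-x_N\|\big)$$
such that
$$ T_{u_N}(a,b)\leq C_0\big(\Omega(a,b)-\Omega(a',b')\big)+\sum_{k=1}^m f_{a',b'}(x_k-c).$$
\end{lemma}

\begin{proof}
Let $\sigma=0.9$ if $\alpha=0$. Let $\sigma=1$ and $K=0$ if $\alpha>0$. We remove the points $x_n$ for $n=N,N-1,\dots,m+1$ and update the pair $(a,b)$ as we go, using
$$ T_{u_n}(a,b)=T_{u_{n-1}}(a,b)+f_{a,b}(x_n-c).$$
If $x_n$ is not in the arc $(c-\sigma a,c+\sigma b)$, the last term is at most 0 and we keep the pair. Otherwise, by symmetry, $x_n=c+t$ with $0<t<\sigma b$. The weight $b/(a+b)$ of $c-a$ is at least $t/(a+t)$, and $\max u_{n-1}\leq u_{n-1}(c+t)+K$. Therefore
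\begin{align*}
T_{u_{n-1}}(a,b)&\leq\frac{t}{a+t}u_{n-1}(c-a)+\frac{a}{a+t}\max u_{n-1}-u_{n-1}(c)\\
&\leq T_{u_{n-1}}(a,t)+\frac{Ka}{a+t}.
\end{align*}
Together with \eqref{step} and \eqref{mass}, this gives
$$ T_{u_n}(a,b)\leq T_{u_{n-1}}(a,t)+C_0\big(\Omega(a,b)-\Omega(a,t)\big),$$
and we replace $(a,b)$ by $(a,t)$. The inequalities telescope. If $(a',b')$ is the final pair, then the arc $(c-\sigma a',c+\sigma b')$ contains none of $x_{m+1},\dots,x_N$, so that $a'+b'\leq g/\sigma \leq 2g$. Each of $a',b'$ is either unchanged or the length of an arc from $c$ to some $x_n$.
\end{proof}

\subsection{A Smoothing Bound.}
The next lemma holds for any $N$ points.

\begin{lemma}
Let $0\leq\alpha<1$. There are functions $L_1,L_2,\dots$ on $\T$ with mean zero and
$$ |L_j(x)|\lesssim_\alpha 2^{j(1+\alpha)}(1+2^j\|x\|)^{-2}$$
such that, for all $J\geq1$,
$$ \Delta_N\lesssim N2^{-J}+\sum_{j=1}^J\|L_j*u_N\|_{L^\infty}.$$
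\end{lemma}

\begin{proof}
For $k\neq0$ and some $c_\alpha>0$ we have
$$ \widehat{G_\alpha}(k)=-c_\alpha\frac{\Gamma(|k|-\alpha/2)}{\Gamma(|k|+1+\alpha/2)},\qquad\widehat{F_N}(k)=\frac{\widehat{u_N}(k)}{2\pi ik\,\widehat{G_\alpha}(k)}.$$
Let $\psi$ be smooth, equal to 1 on $[-1/2,1/2]$ and supported in $(-1,1)$. Define $\widehat{L_j}(0)=0$ and
$$ \widehat{L_j}(k)=\frac{\psi(2^{-j}k)-\psi(2^{1-j}k)}{2\pi ik\,\widehat{G_\alpha}(k)}.$$
By Stirling's formula, this expression is a smooth function of the real variable $k$, supported in $2^{j-2}\leq|k|\leq2^j$, whose derivatives of order $r\leq2$ are $O(2^{j(\alpha-r)})$. Poisson summation gives the bound on $L_j$.

The function $P=\sum_{j\leq J}L_j*u_N$ has the same Fourier coefficients as $F_N$ up to frequency $n=2^{J-1}$. So the Fej\'er means of order $n$ of $F_N$ are bounded by $\|P\|_{L^\infty}$. Let $A=\|F_N\|_{L^\infty}$ and $h=2/n$, and assume $A\geq2Nh$, since otherwise we are done. As $F_N(x)+Nx$ is nondecreasing, there is an interval of length $2h$ on which $F_N\geq A-2Nh$ or one on which $-F_N\geq A-2Nh$. The Fej\'er kernel has mass at most $1/(2nh)=1/4$ outside $[-h,h]$. Evaluating the Fej\'er mean at the center of the interval, we find $\|P\|_{L^\infty}\geq\frac34(A-2Nh)-\frac14A$, that is, $A\leq2\|P\|_{L^\infty}+3Nh$.
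\end{proof}

\subsection{Proof of Theorem 1 and Theorem 2.}
\begin{proof}
Let $y$ be a maximum point of $u_N$, let $w=u_N(y)-u_N\geq0$, and let $d(c)$ be the distance from $c$ to $\{y,x_1,\dots,x_N\}$. For $d(c)>0$ we apply Lemma 2 with $c-a\equiv y$ and $b=1-a$. Then
$$ T_{u_N}(a,b)=w(c),\qquad\Omega(a,b)\leq0,\qquad\Omega(a',b')\geq\log(d(c)/2).$$
We bound the contribution of the initial points by the first inequality in \eqref{step}, where $s\leq\min(a',b')\leq g$. This yields
\begin{equation}\label{point}
0\leq w(c)\leq C_0\log\frac{2}{d(c)}+\sum_{k=1}^m E(c-x_k),
\end{equation}
where $E(x)=\log(1+2g/\|x\|)$ for $\|x\|\leq2g$ and $E(x)=0$ otherwise. Note that $\|E\|_{L^p}\lesssim_p g^{1/p}\leq1$. Since $|\{d<\delta\}|\leq2(N+1)\delta$, we also have
$$ \|\log(2/d)\|_{L^p}\lesssim_p\log N\qquad\mbox{and}\qquad\int_\T\log^+(\delta/d)\lesssim N\delta.$$
Thus $\|w\|_{L^p}\lesssim_p(1+K)\log N+m$. As $u_N$ has mean zero, $\max u_N=\int w$. Moreover $\pi F_N=-\widetilde{u_N}=\widetilde w$. Theorem 2 now follows from M. Riesz's theorem for $p>1$, and therefore also holds for $p=1$.

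For Theorem 1 we use $L_j*u_N=-L_j*w$ together with $\|L_j\|_{L^1}\lesssim1$ and $\|L_j\|_{L^\infty}\lesssim2^j$. We insert $\log(2/d)\leq\log(2/\delta)+\log^+(\delta/d)$ with $\delta=2^{-j}/N$ into \eqref{point} and obtain
$$ \|L_j*u_N\|_{L^\infty}\lesssim(1+K)\log(2^jN)+mg2^j.$$
By Lemma 3, for every $J\geq1$,
$$ \Delta_N\lesssim N2^{-J}+(1+K)J\log(2^JN)+mg2^J.$$
Let $0<\varepsilon\leq1/4$. Since $1\leq\Delta_N+m\leq2N$, we can choose $J\geq1$ with
\begin{equation}\label{choice}
\varepsilon(\Delta_N+m)\leq N2^{-J}<2\varepsilon(\Delta_N+m).
\end{equation}
Then $2^J\leq N/\varepsilon$, and $2^Jg\leq1/\varepsilon$ by \eqref{gap}. Hence
$$ \Delta_N\lesssim\varepsilon(\Delta_N+m)+(1+K)\big(\log(N/\varepsilon)\big)^2+m/\varepsilon.$$
If $\varepsilon$ is a sufficiently small absolute constant, the term $\varepsilon\Delta_N$ can be absorbed into the left-hand side.
\end{proof}

\subsection{Proof of Theorem 3.}
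\begin{proof}
Constants may now depend on $\alpha$. We have $0\leq\Omega(a,b)\lesssim(a+b)^\alpha$, and \eqref{step} gives $f_{a',b'}\leq\phi(2g)$. By Lemma 2 and continuity, for every $c$,
$$ T_{u_N}(a,b)\lesssim(a+b)^\alpha+mg^\alpha.$$
The case $a+b=1$ shows that the oscillation of $u_N$ is $\lesssim1+mg^\alpha$. Let
$$\omega(h)=\sup_x\big(u_N(x)-u_N(x+h)\big).$$
The case $a=b=|h|$, $c=x+h$ shows that
$$ \omega(h)\leq\tfrac12\,\omega(2h)+C\big(|h|^\alpha+mg^\alpha\big)$$
for $|h|\leq1/2$. For $|h|>1/2$ the same inequality follows from the bound on the oscillation. We iterate it. Since $\omega$ is bounded and $\alpha<1$,
$$ \omega(h)\leq C\sum_{i\geq0}2^{-i}\big(|2^ih|^\alpha+mg^\alpha\big)\lesssim|h|^\alpha+mg^\alpha.$$
Thus $|u_N(x)-u_N(y)|\lesssim\|x-y\|^\alpha+mg^\alpha$. As $L_j$ has mean zero, this implies $\|L_j*u_N\|_{L^\infty}\lesssim1+m(2^jg)^\alpha$. Lemma 3, with $J$ as in \eqref{choice}, gives
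$$ \Delta_N\lesssim\varepsilon(\Delta_N+m)+\log(N/\varepsilon)+m\varepsilon^{-\alpha},$$
and we conclude as before.
\end{proof}

\subsection{Two Lemmata.}
From now on the kernel is $G$. The first lemma allows us to enumerate a prescribed finite set $\Lambda\subset\T$ with small errors. For $s\in\Lambda$ let
$$ \ell_s(x)=\prod_{y\in\Lambda\setminus\{s\}}\frac{|\sin(\pi(x-y))|}{|\sin(\pi(s-y))|}.$$
For the lattice $\Lambda=q^{-1}\Z$ we call these functions $\ell^0_s$. They satisfy
\begin{equation}\label{lag}
\ell^0_s(x)=\frac{|\sin(\pi qx)|}{q\sin(\pi\|x-s\|)}\leq\min\left(1,\frac{1}{2q\|x-s\|}\right).
\end{equation}

\begin{lemma}
Let $\emptyset\neq S\subset\Lambda$ and $p(x)=\prod_{y\in\Lambda\setminus S}|2\sin(\pi(x-y))|$. Suppose that $\ell_s\leq\lambda$ and $\ell_s+\ell_{s'}\leq\lambda$ on $\T$ for all $s \in S$ and $s'\in S\setminus\{s\}$. Then
$$\max_\T p\leq\lambda\max_Sp.$$
\end{lemma}

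\begin{proof}
If $S=\{s\}$, then $p=p(s)\ell_s$. Otherwise let $x\in[s,s']$, where $s<s'<s+1$ are consecutive points of $S$. We write $p=PH$ with
$$ P(x)=\prod_{y\in\Lambda\setminus\{s,s'\}}|2\sin(\pi(x-y))|,\qquad H(x)=\prod_{y\in S\setminus\{s,s'\}}|2\sin(\pi(x-y))|^{-1}.$$
The function $H$ is log-convex, hence convex, on $[s,s']$. Since $(\sin t)/t$ decreases on $(0,\pi)$,
$$ H(x)\leq\frac{\sin(\pi(s'-x))}{\sin(\pi(s'-s))}H(s)+\frac{\sin(\pi(x-s))}{\sin(\pi(s'-s))}H(s').$$
Multiplying by $P(x)$ gives $p(x)\leq p(s)\ell_s(x)+p(s')\ell_{s'}(x)$.
\end{proof}

In particular, by always adding the best remaining point, we can complete any subset of $\Lambda$ to $\Lambda$ with errors at most $\log\lambda$.

Let $(v_k)_{k\geq1}=(0,\frac12,\frac14,\frac34,\dots)$ be the van der Corput sequence. It satisfies $\Delta_n\lesssim\log(2n)$. For $n$ a power of two, $\{v_{in+1},\dots,v_{in+n}\}$ is a coset of $n^{-1}\Z$, and for $i=0$ it is $n^{-1}\Z$ itself. All steps of this sequence have error zero \cite{bc,paus}. Indeed, the binary expansion of any $n$ splits the first $n$ terms into cosets, and $v_{n+1}$ is the midpoint of a gap of each of them. The second lemma describes what a small deformation does to the potential.

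\begin{lemma}
Let $q\geq4$ be a power of two and let $U$ be a real trigonometric polynomial of degree at most $D$, $D\geq1$, with $|U|\leq\log q$. Suppose that $\eta=D(\log q)^4/q$ is sufficiently small. Put
$$ \theta=\frac{\widetilde U-\widetilde U(0)}{\pi},\qquad\Phi(x)=x+\frac{\theta(x)}{q},\qquad R(x,y)=G(\Phi(x)-\Phi(y))-G(x-y),$$
where $R$ is extended continuously to the diagonal. Then $\Phi'=1+O(\eta)$, $R=O(\eta)$ and
\begin{equation}\label{deform}
\sum_{k=1}^nR(x,v_k)=\frac nq\big(U(x)-\widehat U(0)\big)+O(\eta)\qquad\mbox{for all }x\mbox{ and }n\leq q.
\end{equation}
For $0<b<1$, the arc $[0,b]$ contains $qb-\theta(b)+O(1)$ points of $\Phi(q^{-1}\Z)$.
\end{lemma}

\begin{proof}
We have $\|\theta\|_{L^\infty}\lesssim\log(2D)\|U\|_{L^\infty}\lesssim(\log q)^2$, and $\|\theta'\|_{L^\infty}\lesssim D(\log q)^2$ by Bernstein's inequality. Fix $x$ and let
$$ S(y)=(\theta(x)-\theta(y))\cot(\pi(x-y)),\qquad H(y)=(\log q)^2\min\big(D,\|x-y\|^{-1}\big).$$
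With $\delta=(\theta(x)-\theta(y))/q$ we have $|\delta|/\|x-y\|\lesssim H(y)/q\leq\eta$ and
$$ R(x,y)=\log\big(\cos(\pi\delta)+\sin(\pi\delta)\cot(\pi(x-y))\big)=\frac\pi qS(y)+O\left(\frac{H(y)^2}{q^2}\right).$$
The sum of $H^2$ over $q^{-1}\Z$ is $\lesssim qD(\log q)^4$, so the last term contributes $O(\eta)$ to \eqref{deform}. The function $S$ is a trigonometric polynomial of degree at most $D$ with
$$ \int_\T S=-\widetilde\theta(x)=\frac{U(x)-\widehat U(0)}{\pi},\qquad\|S\|_{L^1}\lesssim\|H\|_{L^1}\lesssim(\log q)^3.$$
Bernstein's inequality in $L^1$ and Koksma's inequality give
$$ \Big|\sum_{k\leq n}S(v_k)-n\int_\T S\Big|\lesssim\|S'\|_{L^1}\log q\lesssim D(\log q)^4,$$
which proves \eqref{deform}. For the last claim, note that $\Phi(0)=0$ and
$$ q\Phi^{-1}(b)=qb-\theta(\Phi^{-1}(b))=qb-\theta(b)+O\big(\|\theta'\|_{L^\infty}\|\theta\|_{L^\infty}/q\big)=qb-\theta(b)+O(\eta).\qedhere$$
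\end{proof}

\subsection{Proof of Theorem 4.}
Both parts exploit the fact that $\sum_{k\leq d}k^{-1}\sin(2\pi kx)$ is bounded by 2 in absolute value, while its conjugate $-\sum_{k\leq d}k^{-1}\cos(2\pi kx)$ increases by $\gtrsim\log d$ between $0$ and $1/2$.

\begin{proof}[Proof of (a)]
We start with $x_1=0$. Suppose the points chosen so far are distinct and lie in $Q^{-1}\Z$, where $Q$ is a power of two. We apply Lemma 5, for a large power of two $q$, to
$$ U(x)=\frac{\log q}{20}\sum_{k\leq q^{1/4}}\frac{\sin(2\pi kQx)}{k}.$$
Since $\theta$ vanishes on $Q^{-1}\Z$, the set $\Lambda=\Phi(q^{-1}\Z)$ contains all previous points. Since $\theta(1/(2Q))\gtrsim(\log q)^2$, it has $\Delta_q\gtrsim(\log q)^2$, with an absolute constant. For $y\in q^{-1}\Z$, Lemma 5 gives, uniformly as $q\to\infty$,
$$ \ell_{\Phi(y)}(\Phi(x))=\ell^0_y(x)\,e^{U(x)-U(y)+o(1)}.$$
If $\|x-y\|\leq q^{-1/2}$, then $U(x)-U(y)=o(1)$. Otherwise $\ell_y^0(x)\leq q^{-1/2}$ and $e^{U(x)-U(y)}\leq q^{1/5}$. In both cases $\ell_{\Phi(y)}(\Phi(x))\leq\ell_y^0(x)+o(1)$. By \eqref{lag}, the two largest of the numbers $\ell^0_y(x)$ belong to the two lattice points next to $x$. With $\xi=\{qx\}$, their sum is
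$$ (1+o(1))\frac{\sin(\pi\xi)}{\pi\xi(1-\xi)}\leq\frac4\pi+o(1).$$
Thus, for large $q$, we have $\ell_s+\ell_{s'}<4/3$ on $\T$ for all distinct $s,s'\in\Lambda$. This inequality and the lower bound on $\Delta_q$ survive if we move the new points of $\Lambda$ to sufficiently close dyadic rationals. By Lemma 4 we can extend our sequence to an enumeration of the resulting set with errors at most $\log(4/3)$. Now we repeat the construction.
\end{proof}

For (b) we use many small deformations at different scales. Each of them leaves the peaks of the potential at a common height, but their effects on the discrepancy add up.

\begin{proof}[Proof of (b)]
\emph{Step 1: a finite sequence.} Let $r$ be a large integer and $\varepsilon=r^{-\beta}$. We construct a power of two $n\in[2^r,2^{4r}]$ and a finite sequence $Y$ in $n^{-1}\Z$ such that all steps of $Y$ have error $O(\varepsilon)$ and such that, at its end, $\Delta\gtrsim r^{2-\beta}/\log r$.

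Let $B\in[r^6,2r^6)$ be a power of two and $J=\lfloor r/\log_2B\rfloor$. Set
$$ \nu_j=2^rB^{2j-1},\qquad q_j=B\nu_j,\qquad n=\nu_{J+1},$$
and, for $1\leq j\leq J$,
$$ \chi(x)=\frac12+\frac14\sum_{k\leq2^r}\frac{\sin(2\pi kx)}{k},\qquad U_j(x)=\varepsilon\chi(x)\big(\cos(2\pi\nu_jx)-1\big).$$
Then $0\leq\chi\leq1$ and $-2\varepsilon\leq U_j\leq0$. Lemma 5 applies to $U_j$ with $q=q_j$, $D=2\nu_j$ and $\eta\lesssim r^{-2}$, and produces $\theta_j$ and $\Phi_j$.

We define sets $n^{-1}\Z=Z_{J+1}\supset Z_J\supset\dots\supset Z_1$ such that every point of $\T$ is within $2/\nu_j$ of $Z_j$. Given $Z_{j+1}$, let $\Psi_j(x)$ be a point of $Z_{j+1}$ closest to $\Phi_j(x)$. The distance between the two is at most $\rho_j=2/(Bq_j)$. We put
$$ Z_j=\Psi_j\left(\frac{1}{2q_j}+\frac{1}{\nu_j}\Z\right),$$
which is dense enough because $\Phi_j'\leq2$. The $j$-th \emph{layer} is the list $\Psi_j(v_1),\dots,\Psi_j(v_{q_j})$. The sequence $Y$ consists of the layers $J,J-1,\dots,1$ in this order.

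We fix a layer and drop the index $j$. For $i\leq q$ let
$$ P_i(z)=\sum_{k\leq i}G(z-\Psi(v_k)),\qquad V_i(x)=\sum_{k\leq i}G(x-v_k).$$
Suppose that $\|x-v_k\|\geq1/(20q)$ for all $k\leq i$ and that $\|z-\Phi(x)\|\leq\rho$. Then replacing $z-\Psi(v_k)$ by $\Phi(x)-\Phi(v_k)$ changes the $k$-th term by $O(\rho/\|x-v_k\|)$, and these changes add up to $O(\rho q\log q)=O(r^{-2})$. So \eqref{deform} gives
\begin{equation}\label{layer}
P_i(z)=V_i(x)+\frac iq\big(U(x)-\widehat U(0)\big)+O(r^{-2}).
\end{equation}
By \eqref{bern}, we may apply this to a maximum point $z$ of $P_i$ and $x=\Phi^{-1}(z)$. As $U\leq0$,
$$ \max P_i\leq\max V_i-\frac iq\widehat U(0)+O(r^{-2}).$$
For $i<q$, we apply \eqref{layer} to the maximum point $x=v_{i+1}$ of $V_i$ and obtain
\begin{equation}\label{inside}
P_i(\Psi(v_{i+1}))\geq\max P_i-2\varepsilon-O(r^{-2}).
\end{equation}
For $i=q$, we apply it to $x\in(2q)^{-1}+\nu^{-1}\Z$. There $V_q(x)=\log2=\max V_q$ and $U(x)=O(B^{-2})$, so that
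\begin{equation}\label{full}
P_q\geq\max P_q-O(r^{-2})\qquad\mbox{on }Z_j.
\end{equation}
The points of layer $j$ lie in $Z_{j'}$ for all $j'>j$, and the maximum of a sum is at most the sum of the maxima. By \eqref{inside} and \eqref{full}, each step of $Y$ therefore has error at most $2\varepsilon+O(Jr^{-2})=O(\varepsilon)$. In particular, the points of $Y$ are distinct.

Since $\nu_j$ exceeds the degree of $\chi$, we have $\widetilde{U_j}(x)=\varepsilon\chi(x)\sin(2\pi\nu_jx)-\varepsilon\widetilde\chi(x)$. Hence $-\theta_j(1/2)\geq c\varepsilon r$ for an absolute $c>0$. Passing from $\Phi_j$ to $\Psi_j$ changes the number of points in an arc by $O(1)$. By Lemma 5, layer $j$ thus has at least $q_j/2+c\varepsilon r-O(1)$ points in $[0,1/2]$. The total excess is at least $J(c\varepsilon r-O(1))\gtrsim r^{2-\beta}/\log r$.

\medskip
\emph{Step 2: an infinite sequence.} We start with $x_1=0$. Suppose the points chosen so far enumerate $Q^{-1}\Z=\{v_1,\dots,v_Q\}$, where $Q$ is a power of two. Take $r$ so large that $n\geq Q$. Let $A\in[r,2r)$ be a power of two and $N=An$. We append $v_{Q+1},\dots,v_{N-n}$; these steps have error zero. The unused points of $N^{-1}\Z$ now form a coset $z_0+n^{-1}\Z$. Next we append $z_0+Y$. Then we add the rest of the coset, always taking a remaining point of largest potential.

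Consider one of these last $n$ steps. Let $S$ be the unused part of the coset and let $u^*$ be the potential of the part already used. The current potential is
$$ u(x)=G(Nx)-G(n(x-z_0))+u^*(x),$$
understood by continuity on the coset, where it equals $\log A+u^*$. By Step 1, the point we add is therefore within $O(\varepsilon)$ of $\max_Su$. Of any two points of $S$, one has distance at least $1/(2n)$ from a given $x$. So \eqref{lag} and Lemma 4, with $\Lambda=N^{-1}\Z$, give
$$\max_\T u\leq\max_Su+\log(1+1/A).$$
All these steps thus have error $O(r^{-\beta})$. They take place at times between $N/2$ and $N$, and $\log N$ is comparable to $r$.

When $z_0+Y$ has just been appended, our set consists of a lattice with a coset removed and $z_0+Y$ added. The lattice and the coset each contribute at most 1 to $\Delta$, so at that moment
$$\Delta\gtrsim \frac{r^{2-\beta}}{\log r} \gtrsim\frac{(\log N)^{2-\beta}}{\log\log N}.$$
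At time $N$ we have enumerated $N^{-1}\Z$, and we can repeat the construction.
\end{proof}

\end{document}
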